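\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheoremstyle{numit}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{ }
{(\thmnumber{#2})\thmname{ #1}\thmnote{ (#3)}}
\newtheoremstyle{numrm}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{.}{ }
{(\thmnumber{#2})\thmname{ #1}\thmnote{ (#3)}}
\theoremstyle{numit}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{numrm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{method}[theorem]{About the proofs}
\newtheorem{example}[equation]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
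\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}

\title{On multiple fibers of Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Calabi--Yau fibration is a relatively minimal projective morphism whose general fiber is a Calabi--Yau manifold. We study its multiple fibers in codimension one over an arbitrary base, when the total space has trivial canonical bundle. Kim, Oguiso and Shinder treated the case where the base is a projective space. We show that a multiple fiber always has even dimension and multiplicity two. For flat fibrations of simply connected projective manifolds over a smooth base we determine the structure of the base, provided that the general double fibers have canonical singularities: it is a $\PP^1$-bundle, and the double fibers lie over a section. In particular, the only possible base surface is $\mathbb F_4$. Such fibrations exist over bases of every dimension.
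\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the multiple fibers of fibrations on complex manifolds with trivial canonical bundle. By Kodaira's canonical bundle formula an elliptic K3 surface has none. In higher dimension they do occur: Borisov and Nuer \cite{BN} found simply connected Calabi--Yau threefolds with a pencil of K3 surfaces, one member of which is twice an Enriques surface. We ask over which bases this can happen.

\begin{definition}
A \emph{Calabi--Yau manifold} is a smooth projective variety $F$ of positive dimension with $\omega_F\simeq\OO_F$ and $H^i(\OO_F)=0$ for $0<i<\dim F$. A \emph{Calabi--Yau fibration} of relative dimension $r$ is a projective morphism $f\colon X\to B$ of quasi-projective varieties such that
\begin{enumerate}
\item[(i)] $X$ is smooth and $f_*\OO_X=\OO_B$,
\item[(ii)] the general fiber is a Calabi--Yau manifold of dimension $r$,
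\item[(iii)] $K_X$ is numerically trivial on the fibers.
\end{enumerate}
Let $D\subset B$ be a prime divisor. Over the generic point of $D$ write $f^*D=mE$, where the coefficients of $E$ are coprime integers. If $m>1$, we call $D$ a \emph{multiple divisor} of multiplicity $m$. If $B$ is smooth and the whole of $f^*D$ is divisible by an integer $>1$, we call $D$ \emph{strictly multiple}. For flat $f$ the two notions agree.
\end{definition}

The simplest multiple fibers come from free group actions.

\begin{example}\label{ex-quot}
Let $\mu_m$ act freely on a Calabi--Yau manifold $F$ and by multiplication on $\CC$. Then $(F\times\CC)/\mu_m\to\CC/\mu_m$ is a Calabi--Yau fibration with central fiber $m(F/\mu_m)$. For every odd prime $m$ one can take for $F$ the Fermat hypersurface of degree $m$ in $\PP^{m-1}$.
\end{example}

Kim, Oguiso and Shinder \cite[Th.~1.3]{KOS} considered the case where $X$ is projective and simply connected, $K_X\sim0$ and $B=\PP^n$. They proved that there is no strictly multiple divisor, with one exception: for $n=1$ and $r$ even there may be a single double fiber. They also treated elliptic fibrations under weaker assumptions, and suggested that their obstructions should apply to more general smooth bases. Here we take up the problem for general $B$.

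The multiplicity turns out to be a local matter.

\begin{theorem}\label{th-local}
Let $f\colon X\to B$ be a Calabi--Yau fibration of relative dimension $r$ and let $D$ be a multiple divisor. Over the generic point of $D$ write $f^*D=mE$ as above. Then over this point one of the following holds:
\begin{enumerate}
\item[(i)] $r$ is odd and $K_X\sim (m-1)E$, or
\item[(ii)] $r$ is even, $m=2$ and $K_X\sim0$.
\end{enumerate}
\end{theorem}

For $r=1$ this is Kodaira's formula. Since $(m-1)E$ is not principal, we get the following, with no assumption on $B$ or on $\pi_1(X)$.

\begin{corollary}\label{cor-local}
Assume that $K_X\sim0$. If $r$ is odd, then $f$ has no multiple divisor. If $r$ is even, then every multiple divisor has multiplicity $2$.
\end{corollary}

For even $r$ there is a global obstruction.

\begin{theorem}\label{th-num}
Let $f\colon X\to B$ be a Calabi--Yau fibration, where $X$ is projective and simply connected, $K_X\sim0$ and $B$ is smooth. Let $D$ be the sum of the strictly multiple divisors and assume that $D\ne0$. Then the components of $D$ are disjoint, and $2K_B+D$ is numerically trivial on $D$ but not on $B$.
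\end{theorem}

\begin{corollary}\label{cor-Fano}
Let $X$, $B$ and $f$ be as in \textup{\ref{th-num}} and let $\dim B\ge2$. If $\rho(B)=1$, or if $-K_B$ is nef and $K_B^2\not\equiv0$, then $f$ has no strictly multiple divisor. This applies in particular to every Fano manifold $B$ of dimension $\ge2$.
\end{corollary}

Our main result describes the bases over which double fibers can occur.

\begin{theorem}\label{th-main}
In the situation of \textup{\ref{th-num}} write $f^*D=2E$. Assume that $f$ is flat and that, over each component of $D$, the general fiber of $E\to D$ has at worst canonical singularities. Then $D$ is smooth and irreducible, and there is a $\PP^1$-bundle $B\to T$ of which $D$ is a section. The normal bundle of $D$ is $\omega_D^{\otimes2}$.
\end{theorem}

Thus $f$ is a family of fibrations over $\PP^1$, the general one having a single double fiber.

\begin{corollary}\label{cor-F4}
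If in \textup{\ref{th-main}} the base is a surface, then it is the Hirzebruch surface $\mathbb F_4$ and $D$ is its negative section.
\end{corollary}

These bases do occur. So the theorem of \cite{KOS} does not extend to all smooth bases in any dimension $n\ge2$.

\begin{theorem}\label{th-ex}
Let $T$ be a Fano manifold such that $|-2K_T|$ is base point free, for instance $T=\PP^{n-1}$. Put $B=\PP_T(\OO_T\oplus\omega_T^{\otimes 2})$ and let $D$ be the section with normal bundle $\omega_T^{\otimes2}$. Then there are a simply connected Calabi--Yau manifold $X$ and a flat K3 fibration $f\colon X\to B$ with $f^*D=2E$, where all fibers of $E\to D$ are smooth Enriques surfaces.
\end{theorem}

We leave two points open. We do not know whether the two additional hypotheses of Theorem \ref{th-main} can be dropped; they are not used in \ref{th-local}--\ref{cor-Fano}. Also, our examples have $r=2$, and we do not decide whether the situation of \ref{th-main} occurs for even $r\ge4$.

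\begin{method}
Like \cite{KOS}, we start from Koll\'ar's theorems on the sheaves $R^if_*\OO_X(jE)$. In \cite{KOS} these sheaves are then analyzed by means special to $\PP^n$. We compare them for consecutive $j$ near one fiber, which gives Theorem \ref{th-local}, and apply the Grothendieck--Riemann--Roch theorem, which gives Theorem \ref{th-num}. The equality $m=2$ for even $r$ is also a case of the known fact that $m$ divides $\chi(\OO_F)$, where $F$ is the general fiber (cf.\ \cite{ELW}).

The central step for Theorem \ref{th-main} is Proposition \ref{prop-key}. It forbids certain rational curves of small degree in $B$, because the restriction of $f$ to such a curve would force an additional double fiber. We then run the minimal model program on $B$ and find that every outcome other than a $\PP^1$-bundle produces a forbidden curve or contradicts \ref{th-num}. From the theory of contractions with one-dimensional fibers we borrow an inequality of \cite{Mori} and a base change used in \cite{MP}.
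\end{method}

\section{Preliminaries}

We work over $\CC$ and follow the terminology of \cite{KM}. Recall that a Gorenstein klt singularity is canonical, and that Gorenstein canonical singularities are stable under small deformations \cite{Elk}.

\begin{theorem}[{\cite{Kol1}, \cite{Kol2}; see \cite[\S2]{KOS}}]\label{th-Kollar}
Let $f\colon X\to B$ be a surjective projective morphism of smooth quasi-projective varieties with $K_X\sim0$. Let $L$ be a line bundle on $X$, some positive power of which comes from $B$. Then all the sheaves $R^if_*L$ are locally free.
\end{theorem}

\begin{notation}\label{not-cbf}
Let $h\colon Y\to S$ be a morphism with connected fibers from a normal projective variety onto a smooth projective variety. Let $\Delta\ge0$ be a divisor on $Y$ which does not dominate $S$. Assume that the general fiber is klt and that $K_Y+\Delta\qq h^*(K_S+L)$ for a $\QQ$-divisor $L$. For a prime divisor $P\subset S$, let $1-b_P$ be the log canonical threshold of $h^*P$ with respect to $(Y,\Delta)$ over the generic point of $P$. Put $M:=L-\sum b_PP$. Note that $b_P\ge0$, and that $b_P\ge\hf$ if $h^*P$ is divisible by $2$.
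\end{notation}

\begin{theorem}[{\cite{Amb1}, \cite[Th.~3.3, Th.~4.1 and its proof]{Amb2}}]\label{th-Ambro}
Notation as in \textup{\ref{not-cbf}}.
\begin{enumerate}
\item[(i)] Let $S$ be a curve. Then $\deg M\ge0$. If $\deg M=0$, then after a finite base change $h$ is a product over a dense open subset of $S$.
\item[(ii)] Let $(Y,\Delta)$ be klt. Then $L\qq\Delta_S$, where $\Delta_S\ge\sum b_PP$ and $(S,\Delta_S)$ is klt.
\end{enumerate}
\end{theorem}

We shall need this for families whose total space is not known to be normal.

\begin{lemma}\label{lem-curve}
Let $h\colon Y\to\Gamma$ be a flat projective morphism from a Gorenstein scheme to a smooth projective curve. Assume that the general fiber is a variety with canonical singularities and that $K_Y\qq h^*(K_\Gamma+L)$. Define $b_t$, $t\in\Gamma$, as in \textup{\ref{not-cbf}} for the normalization of $Y$ with its conductor divisor. Then
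\begin{enumerate}
\item[(i)] $0\le\sum b_t\le\deg L$;
\item[(ii)] if $b_t<1$, then $Y$ is normal and canonical near the fiber $Y_t$;
\item[(iii)] if $\deg L=0$, then all fibers have canonical singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
By flatness $Y$ is integral, and the conductor divisor $\Delta$ is vertical. So (i) follows from \ref{th-Ambro}~(i). If $b_t<1$, the normalized pair is klt near the fiber. As $\Delta$ is an effective integral divisor, it vanishes there. Hence $Y$ is normal near $Y_t$ by Serre's criterion, and (ii) follows.

Let $\deg L=0$. This assumption survives a finite base change, and it implies that $Y$ is canonical and $\deg M=0$. So we may assume that $Y$ is birational over $\Gamma$ to $F\times\Gamma$, where $F$ is a general fiber. Both varieties are canonical and have relatively trivial canonical class, so the birational map is crepant. Therefore the pair $(Y,Y_t)$, like $(F\times\Gamma,F\times t)$, has exactly one divisor of discrepancy $\le-1$, and its discrepancy is $-1$. This divisor must be $Y_t$. Thus $(Y,Y_t)$ is plt, and $Y_t$ is normal and klt by adjunction.
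\end{proof}

\begin{lemma}[{cf.\ \cite[2.3]{Mori}}]\label{lem-Mori}
Let $g\colon V\to W$ be a projective morphism with fibers of dimension $\le1$, where $V$ is klt and $-K_V$ is $g$-ample. Let $C$ be an irreducible curve in a fiber. Then $C\simeq\PP^1$. If $g$ is birational and $K_V$ is Cartier at the generic point of $C$, then $-K_V\cdot C\le1$.
\end{lemma}

\begin{proof}
The functor $R^1g_*$ is right exact and $R^1g_*\OO_V=0$. Hence $H^1(\OO_C)=0$. In the birational case also $R^1g_*\omega_V=0$. So the line bundle $N:=(\omega_V\otimes\OO_C)/\mathrm{torsion}$ has $H^1(N)=0$, that is, $\deg N\ge-1$. If $kK_V$ is Cartier, then $N^{\otimes k}$ injects into $\OO_C(kK_V)$. Thus $K_V\cdot C\ge-1$.
\end{proof}

\section{The multiplicity of a fiber}

In this section we prove Theorem \ref{th-local}.

\begin{notation}\label{not-local}
Cutting $B$ by general hyperplanes and shrinking it, we may assume that $B$ is a smooth affine curve with $K_B\sim0$, that $D=o$ is a point with $\OO_B(o)\simeq\OO_B$, and that $f$ is smooth over $B\setminus\{o\}$. We may also assume that $K_X$ is linearly equivalent to a divisor supported on $E$. By Zariski's lemma this divisor is a rational multiple of $E$. Since the coefficients of $E$ are coprime,
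\[
K_X\sim aE,\qquad 0\le a<m.
\]
Put $\delta(j)=1$ if $m$ divides $j$, and $\delta(j)=0$ otherwise.
\end{notation}

\begin{lemma}\label{lem-chi}
For every integer $j$ we have
\[
\chi(\OO_E(jE))=\delta(j)+(-1)^r\delta(a+1-j).
\]
\end{lemma}

\begin{proof}
The relation $mE\sim0$ defines a cyclic \'etale cover $\pi\colon X'\to X$ with $K_{X'}\sim0$, and each $\OO_X(jE)$ is a direct summand of $\pi_*\OO_{X'}$. By \ref{th-Kollar} the sheaves $R^if_*\OO_X(jE)$ are locally free. In particular they vanish for $i\ne0,r$, and the maps
\[
\alpha^i_j\colon R^if_*\OO_X((j-1)E)\longrightarrow R^if_*\OO_X(jE)
\]
are injective. Hence $H^i(\OO_E(jE))$ is the cokernel of $\alpha_j^i$. Since $f_*\OO_X(jE)=\OO_B(\lfloor j/m\rfloor o)$, the cokernel of $\alpha^0_j$ has length $\delta(j)$. By relative duality $\alpha_j^r$ is the transpose of $\alpha^0_{a+1-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th-local}}]
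The function $j\mapsto\chi(\OO_E(jE))$ is polynomial and periodic, so it is a constant $c$. Summing \ref{lem-chi} over $j$ modulo $m$ gives $mc=1+(-1)^r$. If $r$ is odd, then $c=0$, and the value at $j=0$ shows that $\delta(a+1)=1$. Thus $a=m-1$. If $r$ is even, then $m=2$ and $c=1$. Now the value at $j=0$ shows that $\delta(a+1)=0$. Thus $a=0$.
\end{proof}

\section{The divisor $\Lambda$}

\begin{notation}\label{not-global}
In Sections 4--7, $f\colon X\to B$ and $D=\sum D_i\ne0$ are as in Theorem \ref{th-num}. By \ref{cor-local}, $r$ is even and $f^*D_i=2E_i$. Put
\[
n:=\dim B,\qquad E:=\sum E_i,\qquad \Lambda:=-(K_B+\hf D).
\]
By \ref{th-Ambro}~(ii) there is a $\QQ$-divisor $\Theta$ such that
\begin{equation}\label{eq-Theta}
\Theta\ge0,\qquad \Theta\qq\Lambda,\qquad (B,\hf D+\Theta)\ \text{is klt}.
\end{equation}
Since $X$ is simply connected, so is $B$. On either of them numerical and linear equivalence of divisors coincide.
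\end{notation}

\begin{lemma}\label{lem-GRR}
Let $G$ be a sum of distinct components of $D$. Then $(2K_B+G)\cdot G=0$ in $H^4(B,\QQ)$.
\end{lemma}

\begin{proof}
Write $f^*G=2E_G$. Comparing orders of zeros and poles we find
\begin{equation}\label{eq-push}
f_*\OO_X(E_G)=\OO_B,\qquad f_*\OO_X(-E_G)=\OO_B(-G).
\end{equation}
By \ref{th-Kollar} the direct images of $\OO_X$ and $\OO_X(\pm E_G)$ are locally free, so they vanish in degrees other than $0$ and $r$. Relative duality gives $R^rf_*\OO_X\simeq\omega_B$ and $R^rf_*\OO_X(E_G)\simeq\omega_B(G)$. On the other hand $\ch\OO_X(E_G)=f^*e^{G/2}$. By the Grothendieck--Riemann--Roch theorem and the projection formula,
\[
\ch Rf_*\OO_X(E_G)=e^{G/2}\ch Rf_*\OO_X.
\]
As $r$ is even, this reads $1+e^{K_B+G}=e^{G/2}+e^{K_B+G/2}$. The terms in $H^4$ give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th-num}}]
Apply \ref{lem-GRR} to $D_i$, $D_j$ and $D_i+D_j$, where $i\ne j$. We get $D_i\cdot D_j=0$. Hence the components are disjoint and
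\begin{equation}\label{eq-LD}
\Lambda\cdot D_i=0\quad\text{in } H^4(B,\QQ).
\end{equation}
For $n\le2$ this says that $\Lambda|_{D_i}\equiv0$. For $n\ge3$ and $H$ ample it gives
$\Lambda\cdot H^{n-2}\cdot D_i=\Lambda^2\cdot H^{n-3}\cdot D_i=0$,
and $\Lambda|_{D_i}\equiv0$ follows from the Hodge index theorem.

If $\Lambda\equiv0$, then $E\sim-f^*K_B$. By \eqref{eq-push} this implies $K_B\sim0$ and so $E\sim0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor-Fano}}]
Suppose that $D\ne0$. If $\rho(B)=1$, then \eqref{eq-LD} forces $\Lambda\equiv0$, contrary to \ref{th-num}. In the second case consider the form $(x,y):=x\cdot y\cdot H^{n-2}$. Since $-K_B=\hf D+\Lambda$ is nef, \eqref{eq-Theta} and \eqref{eq-LD} give
\[
(D,\Lambda)=0,\qquad (D,D)=2(-K_B,D)\ge0,\qquad(\Lambda,\Lambda)=(-K_B,\Lambda)\ge0.
\]
One of these inequalities is strict because $(K_B,K_B)>0$. By the Hodge index theorem $D\equiv0$ or $\Lambda\equiv0$, a contradiction.
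\end{proof}

\section{The case where $f$ is flat: local structure}

\begin{notation}\label{not-chart}
In Sections 5--7 we assume that $f$ is flat. Let $U$ be a small analytic neighborhood of a point $b\in B$. If $b\notin D$, put $U^\sharp:=U$. If $b\in D$, let $U^\sharp\to U$ be the double cover branched along $D$. It is a normal hypersurface. Let $X^\sharp$ be the normalization of $X\times_BU^\sharp$. Since $f^*D=2E$, the map $X^\sharp\to f^{-1}(U)$ is \'etale. We call
\[
f^\sharp\colon X^\sharp\longrightarrow U^\sharp
\]
the \emph{chart} at $b$. It is equidimensional and has connected fibers. Its scheme fiber over the point above $b$ is denoted by $F_b$.
\end{notation}

\begin{proposition}\label{prop-smooth}
$D$ and $U^\sharp$ are smooth.
\end{proposition}

\begin{proof}
It suffices to treat $U^\sharp$ for $b\in D$. The intersection of $r$ general relatively very ample divisors on $X^\sharp$ provides a finite surjective morphism $\pi\colon S\to U^\sharp$ from a smooth germ.

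First let $n=2$. We use the base change of \cite[\S2]{MP}. The existence of $\pi$ implies that $U^\sharp$ is a quotient singularity. Let $U'\to U^\sharp$ be the cover by a smooth germ given by the universal cover of the punctured germ. The involution of $U^\sharp$ lifts, so $U'\to U$ is Galois, with group $G$ say. Let $X'$ be the normalization of $X\times_BU'$. The map $X'\to X^\sharp$ is \'etale outside a fiber, which has codimension $2$, hence it is \'etale. Therefore $G$ acts freely on the central scheme fiber $F'$ of the flat morphism $X'\to U'$. So $|G|$ divides $\chi(\OO_{F'})=2$, and $U'=U^\sharp$.

This argument is local on $B$, so it applies to a general surface section of $B$. Thus for any $n$ the hypersurface $U^\sharp$ is smooth in codimension $2$. Then $\Omega^1_{U^\sharp}$ is reflexive and has projective dimension $\le1$. Pull-back and trace of forms exhibit it as a direct summand of $\pi_*\Omega_S^1$, which has depth $n$. By the Auslander--Buchsbaum formula $\Omega^1_{U^\sharp}$ is free.
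\end{proof}

\begin{corollary}\label{cor-flat}
The morphisms $f^\sharp$ and $E\to D$ are flat with Gorenstein fibers. For $b\in D$, $F_b$ is a connected \'etale double cover of the fiber $E_b$ of $E\to D$.
\end{corollary}

After shrinking $U$, the space $X^\sharp$ retracts onto $F_b$. So every \'etale cover of $F_b$ extends uniquely to $X^\sharp$.

\begin{lemma}\label{lem-nojump}
A connected \'etale double cover of $F_b$ remains connected on all nearby fibers of $f^\sharp$.
\end{lemma}

\begin{proof}
Let $\hat X\to X^\sharp$ be the extended cover and let $\hat X\to\hat U\to U^\sharp$ be the Stein factorization. Then $\hat U$ is normal and has one point over $b$. If the assertion fails, $\hat U\to U^\sharp$ has degree $2$. Since $U^\sharp$ is smooth, this cover is branched along a divisor. Since $\hat X\to X^\sharp$ is \'etale, that divisor is multiple for $f^\sharp$. But $f^\sharp$ has no multiple divisor, because $D$ contains all multiple divisors of $f$ and their multiplicity is exactly $2$.
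\end{proof}

\section{Restriction to curves}

In this section and the next we make all the assumptions of Theorem \ref{th-main}. The main result here is Proposition \ref{prop-key}.

\begin{construction}\label{con-Y}
Let $\BB\to B$ be the stack of square roots of $D$. Near $D$ it is $[U^\sharp/\mu_2]$. The divisor $E$ lifts $f$ to a morphism $X\to\BB$, which is given locally by the charts. So it is flat and Gorenstein, and $K_{X/\BB}\qq f^*\Lambda$.

Let $\nu\colon\Gamma\to B$ be a non-constant morphism from a smooth projective curve with $\nu(\Gamma)\not\subset D$. Let $P_\nu$ be the reduced divisor of points at which $\nu^*D$ has odd multiplicity, and let $\mathcal C\to\Gamma$ be the stack of square roots of $P_\nu$. Then $\nu$ lifts to a finite representable morphism $\mathcal C\to\BB$. Put
\[
h\colon Y_\nu:=X\times_{\BB}\mathcal C\longrightarrow\Gamma .
\]
This is a projective Gorenstein scheme, flat over $\Gamma$, and
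\begin{equation}\label{eq-KY}
K_{Y_\nu}\qq h^*\bigl(K_\Gamma+\hf P_\nu+\nu^*\Lambda\bigr).
\end{equation}
Near $t\notin P_\nu$, $h$ is a pull-back of the chart at $\nu(t)$, and its fiber over $t$ is $F_{\nu(t)}$. For $p\in P_\nu$ we have $h^*p=2E_p$, where $E_p\simeq E_{\nu(p)}$ is a Cartier divisor. The square root of a local coordinate at $p$ defines an \'etale double cover of a neighborhood of $E_p$, which restricts to $F_{\nu(p)}\to E_{\nu(p)}$.
\end{construction}

Let $B^\circ\subset B$ be the Zariski open set of points $b$ for which $F_b$ has canonical singularities.

\begin{lemma}\label{lem-pos}
Let $C\subset B$ be an irreducible curve which meets $B^\circ$. Then $\Lambda\cdot C\ge0$. If $\Lambda\cdot C=0$, then $C\subset B^\circ$.
\end{lemma}

\begin{proof}
If $C\not\subset D$, choose a finite cover $\nu\colon\Gamma\to C$ with $P_\nu=0$ and put $Y:=Y_\nu$. If $C\subset D$, let $\nu$ be the normalization and put $Y:=E\times_D\Gamma$; note that $K_{E/D}\qq f^*\Lambda|_E$ by adjunction. In both cases Lemma \ref{lem-curve} applies with $L=\nu^*\Lambda$.
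\end{proof}

By assumption $B^\circ$ meets every component of $D$, and $\Lambda|_D\equiv0$. Hence:

\begin{corollary}\label{cor-good}
$D\subset B^\circ$.
\end{corollary}

\begin{proposition}\label{prop-key}
Let $\nu\colon\PP^1\to B$ be a morphism with $\deg\nu^*\Lambda=\hf$. Then $\nu^*D$ has odd multiplicity at three or more points.
\end{proposition}

\begin{proof}
Since $\Lambda|_D\equiv0$, the image of $\nu$ is not in $D$. Since $2\Lambda=-2K_B-D$, the degree of $P_\nu$ is odd. Suppose that $P_\nu$ is a single point $p$, and put $Y:=Y_\nu$. By \ref{cor-good} the general fiber of $h$ is canonical, $E_p$ is a normal variety, and $Y$ is canonical near $E_p$. Apply Lemma \ref{lem-curve}. We have $\deg L=1$ and $b_p\ge\hf$, so $b_t\le\hf$ for $t\ne p$. Thus $Y$ is canonical everywhere. By \eqref{eq-KY},
\[
-K_Y\equiv h^*p=2E_p .
\]

\begin{claim}\label{cl-retr}
There is a morphism $\psi\colon Y\to E_p$ which is the identity on $E_p$.
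\end{claim}

Indeed, $K_Y$ is not nef, so there is an extremal contraction $\psi\colon Y\to W$. The divisor $h^*p$ is $\psi$-ample, so $h$ is finite on the fibers of $\psi$. Thus these fibers have dimension $\le1$ and $\psi|_{E_p}$ is finite. As $E_p$ is Cartier, every contracted curve $\ell$ has $-K_Y\cdot\ell\ge2$. By Lemma \ref{lem-Mori}, $\psi$ is not birational. Its general fiber $\ell$ has $-K_Y\cdot\ell=2$, so $E_p\cdot\ell=1$. Hence $E_p\to W$ is finite and birational. It is an isomorphism because $W$ is normal. This proves the claim.

Let $\hat Y\to Y$ be the pull-back under $\psi$ of $F_{\nu(p)}\to E_p$. It is a connected \'etale double cover. A small neighborhood of $E_p$ retracts onto $E_p$. So over this neighborhood $\hat Y$ is the cover described at the end of \ref{con-Y}, and it splits over the fibers $Y_t$ with $t\ne p$ close to $p$. Therefore the Stein factorization of $\hat Y\to\PP^1$ is a connected double cover of $\PP^1$. Such a cover has at least two branch points. Let $q\ne p$ be one of them. Then $\hat Y$ is connected over $Y_q=F_{\nu(q)}$, but not over the nearby fibers. This contradicts Lemma \ref{lem-nojump}.
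\end{proof}

\section{The classification of the base}

In this section we prove Theorem \ref{th-main}.

\begin{notation}\label{not-MMP}
By \eqref{eq-Theta} the pair $(B,\Theta)$ is klt and $K_B+\Theta\qq-\hf D$. By \cite[Cor.~1.3.3]{BCHM} there is a $(K_B+\Theta)$-MMP which ends with a Mori fiber space. The transform of $D$ is positive on each of its extremal rays. We follow this MMP as long as its steps are birational and $\Lambda$-trivial. Let $B\dashrightarrow B'$ be the composition of these steps, and let
\[
g\colon B'\longrightarrow T
\]
be the next contraction, with extremal ray $R$. Denote the transforms on $B'$ by $D'$, $\Lambda'$ and $\Theta'$.

A flipped curve has negative degree on the transform of $D$, so it lies in that transform. In a divisorial step every contracted curve meets a non-exceptional component of the transform of $D$. Hence $B'\setminus D'$ is an open subset of $B\setminus D$. In particular it is smooth. On a common resolution with projections $u$ to $B$ and $v$ to $B'$ we have
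\begin{equation}\label{eq-res}
v^*\Lambda'=u^*\Lambda,\qquad v^*D'=u^*D+G,\qquad G\ge0 .
\end{equation}
The first equality shows that $\Lambda'|_{D'}\equiv0$. The same remarks apply to each intermediate model.
\end{notation}

\begin{lemma}\label{lem-R}
We have $\Lambda'\cdot R>0$, and the fibers of $g$ have dimension $\le1$.
\end{lemma}

\begin{proof}
The closed set $\Sigma:=B\setminus B^\circ$ is disjoint from $D$ by \ref{cor-good}. Suppose that, up to some stage, the MMP has been an isomorphism near $\Sigma$. Let $C$ be a curve in the next extremal ray. It meets the transform of $D$, so $C\not\subset\Sigma$. If $C$ lies in the transform of $D$, it is $\Lambda$-trivial and disjoint from $\Sigma$. Otherwise Lemma \ref{lem-pos} applies to its proper transform on $B$. In both cases $C$ has non-negative degree on the transform of $\Lambda$, and $C\cap\Sigma=\emptyset$ if this degree is zero. By induction, $B\dashrightarrow B'$ is an isomorphism near $\Sigma$ and $\Lambda'\cdot R\ge0$.

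Suppose that $\Lambda'\cdot R=0$. By the choice of $B'$, $g$ is then of fiber type, and $\Lambda'$ is a pull-back from $T$. Since $g(D')=T$ and $\Lambda'|_{D'}\equiv0$, we get $\Lambda\equiv0$, contrary to \ref{th-num}. So $\Lambda'\cdot R>0$. Thus the $g$-ample divisor $D'$ contains no contracted curve, which proves the second assertion.
\end{proof}

In particular $-K_{B'}=\Lambda'+\hf D'$ is $g$-ample.

\begin{lemma}\label{lem-C}
Let $C$ be an irreducible curve contracted by $g$. Then $2\Lambda'\cdot C$ is a positive integer. If it equals $1$, then $C$ meets $D'$ in at least three points and $D'\cdot C\ge3$.
\end{lemma}

\begin{proof}
We have $C\not\subset D'$, and $C\simeq\PP^1$ by \ref{lem-Mori}. The inclusion $C\setminus D'\subset B$ extends to a morphism $\nu\colon C\to B$. By \eqref{eq-res},
\begin{equation}\label{eq-compare}
\deg\nu^*\Lambda=\Lambda'\cdot C,\qquad \nu^*D\le D'|_C .
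\end{equation}
Now apply Proposition \ref{prop-key}.
\end{proof}

\begin{proposition}\label{prop-P1}
$T$ is smooth and simply connected, and $g$ is a smooth morphism with fibers $\PP^1$.
\end{proposition}

\begin{proof}
If $g$ is birational, Lemma \ref{lem-Mori} gives $\Lambda'\cdot C+\hf D'\cdot C\le1$ for every contracted curve $C$. This is impossible by \ref{lem-C}. So $g$ is of fiber type. For its general fiber $\ell$ put $k:=D'\cdot\ell$. Then
\begin{equation}\label{eq-k}
\Lambda'\cdot\ell=2-k/2,\qquad k\in\{1,2,3\}.
\end{equation}

Fix $t\in T$ and specialize $\ell$ to an effective integral $1$-cycle in $g^{-1}(t)$. If this cycle is reducible or non-reduced, then, as $\Lambda'\cdot\ell\le3/2$, it has a component $C$ with $\Lambda'\cdot C=\hf$ and $D'\cdot C<3$. This again contradicts \ref{lem-C}. So the cycle is a single reduced curve $C$.

Let $H$ be a general very ample divisor. It meets the reduced fiber transversally at points $x_1,\dots,x_N$, at which $B'$ and $H$ are smooth. Let $d_j\ge1$ be the degree of the finite map $(H,x_j)\to(T,t)$. Then
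\[
\textstyle\sum d_j=H\cdot\ell=H\cdot C\le N .
\]
Hence $C$ is the whole reduced fiber and all $d_j=1$. Since $T$ is normal, $(H,x_1)\simeq(T,t)$. So $T$ is smooth at $t$ and $g$ is smooth at $x_1$. As $B'$ is Cohen--Macaulay, $g$ is flat and its scheme fiber has no embedded points. Thus the scheme fiber is $C\simeq\PP^1$.

Finally, $B'$ is smooth and birational to $B$, so $B'$ and $T$ are simply connected.
\end{proof}

The morphism $D'\to T$ is now finite and flat of degree $k$.

\begin{lemma}\label{lem-etale}
$D'\to T$ is \'etale.
\end{lemma}

\begin{proof}
This is clear if $k=1$ or if $T$ is a point. If $k=3$, every fiber of $g$ meets $D'$ in three points by \eqref{eq-k} and \ref{lem-C}.

Let $k=2$ and suppose that the double cover $D'\to T$ is branched. Take a general complete intersection curve $\Gamma\subset T$ and consider the ruled surface $S:=g^{-1}(\Gamma)$. Let $D_S$ and $\Theta_S$ be the restrictions of $D'$ and $\Theta'$. Then $D_S$ is reduced and the coefficients of $\Theta_S$ are $<1$. Write $D_S\equiv-K_{S/\Gamma}+a\ell$. The branch divisor of $D_S\to\Gamma$ has degree $2a$, so $D_S^2=4a>0$. We have $\Theta_S\cdot D_S=0$ and $\Theta_S\cdot\ell=1$. Hence $\Theta_S^2<0$ by the Hodge index theorem.

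Thus $\Theta_S$ has a component $\sigma$ with $\Theta_S\cdot\sigma<0$. It is the negative section of $S$. It is not a component of $D_S$, because $\Theta_S$ is numerically trivial on $D_S$. The effective cone of $S$ is spanned by $\sigma$ and $\ell$, so $\Theta_S\equiv\sigma+c\ell$ with $c\ge0$. From $0=\Theta_S\cdot D_S=\sigma\cdot D_S+2c$ we get $c=0$. Therefore $\Theta_S=\sigma$, which has coefficient $1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-k1}
$k=1$.
\end{lemma}

\begin{proof}
By \ref{prop-P1} and \ref{lem-etale}, $D'$ is a disjoint union of sections $D'_1,\dots,D'_k$. Suppose that $k\ge2$. Write $\Lambda'\equiv cD_1'+g^*A$ with $c>0$. Restriction to $D_2'$ gives $A\equiv0$. By symmetry $D_1'\equiv D_2'$, so $D_1'\sim D_2'$.

The pair $(B',\hf D')$ is terminal, and it is crepant to $(B,\hf D)$ by \eqref{eq-res}. Hence $B\dashrightarrow B'$ contracts no divisor, and the corresponding components of $D$ satisfy $D_1\sim D_2$. Then $E_1\equiv E_2$, and so $E_1\sim E_2$. But $h^0(\OO_X(E_1))=1$ by \eqref{eq-push}, a contradiction.
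\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th-main}} and Corollary \textup{\ref{cor-F4}}]
We know that $g$ is a $\PP^1$-bundle with section $D'$. Let us show that $B=B'$. Otherwise let $Z\subset B'$ be the locus where the inverse of the last step of $B\dashrightarrow B'$ is not an isomorphism. Choose the resolution in \eqref{eq-res} so that $v^{-1}(Z)$ is a divisor. By \cite[Lemma~3.38]{KM} it is contained in $\Supp G$. For a fiber $C$ of $g$ that meets $Z$, the inequality in \eqref{eq-compare} is then strict. Since $D'\cdot C=1$, we get $\nu^*D=0$. So $\deg\nu^*\Lambda$ is an integer, whereas $\Lambda'\cdot C=3/2$, a contradiction.

Thus $D\simeq T$ is a section of $B\to T$. From $(2K_B+D)|_D\equiv0$ and adjunction we get $D|_D\equiv2K_D$. This is a linear equivalence because $T$ is simply connected. If $n=2$, then $D\simeq\PP^1$ and $D^2=-4$.
\end{proof}

\section{Examples}

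In this section we prove Theorem \ref{th-ex}. When $T$ is a point, the construction gives threefolds of the kind discovered in \cite{BN}.

\begin{construction}\label{con-ex}
Let $\pi\colon B\to T$ and $D$ be as in \ref{th-ex}. There is a section $D_\infty$ disjoint from $D$, and
\[
D_\infty\sim D-2\pi^*K_T,\qquad K_B\sim-D-D_\infty+\pi^*K_T .
\]
The system $|D_\infty|$ is base point free. Let $\BB$ be the stack of square roots of $D$ and put $L:=\OO_{\BB}(\hf D-\pi^*K_T)$. Then $L^{2}\simeq\OO_{\BB}(D_\infty)$ and $L^{-3}\simeq\omega_{\BB}$. On $\BB\times\PP^2$ put $N:=L\boxtimes\OO(1)$, so that
\begin{equation}\label{eq-N}
N^{-3}\simeq\omega_{\BB\times\PP^2}.
\end{equation}
Choose general sections $g_1,g_2,g_3$ of $\OO_B(D_\infty)\boxtimes\OO(2)$ on $B\times\PP^2$ and regard them as sections of $N^2$. In the total space of $N^{\oplus3}$ define
\[
X:=\{\,y_1^2=g_1,\quad y_2^2=g_2,\quad y_3^2=g_3\,\}.
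\]
Let $f\colon X\to B$ be the projection.
\end{construction}

\begin{lemma}
$X$ is a Calabi--Yau manifold and $f$ is a flat K3 fibration. Moreover $f^*D=2E$, where $E$ is the product of $D$ and an Enriques surface.
\end{lemma}

\begin{proof}
By Bertini's theorem the divisors $\{g_i=0\}$ and $D\times\PP^2$ form a simple normal crossing divisor. So $X$ is a smooth stack. Since $\OO_D(D_\infty)$ is trivial, the $g_i$ restrict on $D\times\PP^2$ to three general quadratic forms $q_i$ on $\PP^2$. These have no common zero. The stabilizer $\mu_2$ of a point of $\BB$ over $D$ acts by $y_i\mapsto-y_i$, hence it has no fixed point on $X$. So $X$ has trivial stabilizers. Being finite over $B\times\PP^2$, it is a projective scheme.

The morphism $f$ is equidimensional, hence flat. Its general fiber is a smooth intersection of three quadrics in $\PP^5$. Its reduced fiber over a point of $D$ is the quotient of the smooth K3 surface $\{y_i^2=q_i\}$ by the above involution.

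By \eqref{eq-N} and the Hurwitz formula, $K_X\sim0$. The direct image of $\OO_X$ on $\BB\times\PP^2$ is
\[
\OO\oplus(N^{-1})^{\oplus3}\oplus(N^{-2})^{\oplus3}\oplus N^{-3}.
\]
The middle summands have no cohomology, because $\OO(-1)$ and $\OO(-2)$ have none on $\PP^2$. The first summand has only $H^0=\CC$, because $T$ is Fano. The last one is Serre dual to the first. Thus $X$ is connected and $H^i(\OO_X)=0$ for $0<i<\dim X$.
\end{proof}

\begin{lemma}
$X$ is simply connected.
\end{lemma}

\begin{proof}
The variety $B\setminus D$ is the total space of a line bundle on $T$, so it is simply connected. The fiber of $f$ over $b\notin D$ is generically \'etale over $\PP^2$, unless some $g_i$ vanishes on $\{b\}\times\PP^2$. Such points $b$ form a subset of codimension $\ge6$. By \cite[Lemma~1.5]{Nori}, $\pi_1(X\setminus E)$ is therefore a quotient of the fundamental group of the general fiber, which is trivial. Since $\pi_1(X\setminus E)\to\pi_1(X)$ is surjective, the lemma follows.
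\end{proof}

This completes the proof of Theorem \ref{th-ex}.

\end{document}
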